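\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Op}{\mathcal{O}_p}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{\bf A Short Proof of the Limit Theorems for Latent Model Extreme Value Index Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Virta, Lietz\'en, Viitasaari and Ilmonen gave conditions under which the Hill and moment estimators keep their limits and limiting distributions when a latent series is replaced by an estimate of it. We give a short proof of their theorems, with no additional assumptions. Both estimators are functions of the mean and the standard deviation of the log-excesses, and neither of these statistics can move further than the log-excesses themselves. One deterministic bound therefore serves both estimators. The only probabilistic tools are Markov's inequality and Slutsky's lemma.
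\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\bz_1,\ldots,\bz_n$ be unobserved random vectors in $\mathbb{R}^p$, and suppose that a latent variable method, such as independent component analysis, returns estimates of the form
\begin{equation}\label{eq:model}
\hat{\bz}_i=\bz_i+\hat{\mathbf{H}}\bz_i+\hat{\mathbf{r}},\qquad i=1,\ldots,n,
\end{equation}
where all entries of the matrix $\hat{\mathbf{H}}$ and the vector $\hat{\mathbf{r}}$ are $\Op(c_n^{-1})$ for a deterministic sequence $c_n>0$. The tail of a latent component then has to be studied through the $\hat{\bz}_i$. \citet{virta} proved that this does not affect the asymptotics of the Hill estimator \citep{hill} or the moment estimator \citep{dekkers}, provided that $c_n$ grows fast enough. Their results require neither independence nor stationarity, and they allow light tails.

The original proof rests on five auxiliary lemmas. These use the Paley--Zygmund inequality to keep the tail threshold away from zero, and Weyl's eigenvalue inequality to compare order statistics. The moment estimator then needs a further chain of estimates: for the squared first moment of the log-excesses, for their second moment, for the ratio of the two, and for the reciprocal of one minus this ratio.

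For the Hill estimator of i.i.d.\ heavy-tailed data, more elementary arguments are known. \citet{heikkila} control the log-ratios of estimated and true upper order statistics by counting. \citet{pere23} do so for general approximation errors, measuring the largest error against the tail quantile. We handle order statistics in the same way. See also \citet{girard} for extreme value estimation from regression residuals. For the moment estimator, the closest later work is \citet{pere25}, which treats i.i.d.\ data and takes the above chain of estimates from \citet{virta}. We know of no earlier proof that avoids this chain.

\subsection{Scope and structure of the paper}

We prove both main results of \citet{virta}, namely Theorems 2 and 3 of the March 2020 arXiv version, to which our comparisons refer. The main simplification is to perturb the \emph{standard deviation} of the log-excesses instead of their second moment. A standard deviation is a distance, so the triangle inequality gives it the same error bound as the mean. This removes the chain of estimates. A second simplification is to count the observations below a small level instead of those above it, after which Markov's inequality replaces the Paley--Zygmund argument.

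Section~\ref{sec:prelim} puts the two estimators in the form we need, Section~\ref{sec:main} states the theorems, and Section~\ref{sec:conc} concludes. The complete proof is in Appendix~\ref{sec:proofs}. It uses no result from the papers cited above.

\section{Preliminaries on the estimators}\label{sec:prelim}

Let $1\le k_n<n$ be integers with $k_n/n\to0$ (Remark~\ref{rem:kn} removes the last condition). For $\by\in\mathbb{R}^n$ with order statistics $y_{(1)}\le\cdots\le y_{(n)}$, define the threshold $T=y_{(n-k_n)}$ and, if $T>0$, the log-excesses and their moments,
\[
L_m=\log\frac{y_{(n-m)}}{T},\quad 0\le m<k_n,
\qquad
M^{(j)}=\frac1{k_n}\sum_{m=0}^{k_n-1}L_m^j .
\]
The Hill and moment estimators are
\[
\hat\gamma_H(\by)=M^{(1)},\qquad
\hat\gamma_M(\by)=M^{(1)}+1-\frac12\left(1-\frac{[M^{(1)}]^2}{M^{(2)}}\right)^{-1}.
\]
Write $A$ for the mean and $S$ for the standard deviation, with divisor $k_n$, of the log-excesses. Then $M^{(1)}=A$ and $M^{(2)}=A^2+S^2$, so that
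\begin{equation}\label{eq:identity}
\hat\gamma_H(\by)=A,\qquad
\hat\gamma_M(\by)=A+\frac{1-Q^2}{2},\qquad\text{where } Q=\frac AS .
\end{equation}
The moment estimator is defined exactly when $T>0$ and $S>0$, and then also $A>0$. The form \eqref{eq:identity} is not new: $(1-Q^2)/2$ is the method of moments estimator of the generalized Pareto shape parameter, applied to the log-excesses. See \citet{hosking}, who use the opposite sign, and \citet{castillo}.

For positive and possibly random $u_n$, we write $X_n=\Op(u_n)$ if $X_n/u_n$ is bounded in probability. The arrows $\to_p$ and $\rightsquigarrow$ stand for convergence in probability and in distribution. As usual, the quantities in an asymptotic statement are required to be defined only with probability tending to one.

\section{Limit theorems for estimated latent variables}\label{sec:main}

Denote by $|\bz^k|=(|z_{1k}|,\ldots,|z_{nk}|)$ the absolute values of the $k$th latent series, and define $|\hat{\bz}^k|$ likewise. The following collects the standing assumptions of \citet{virta}.

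\begin{assumption}\label{assu}
For each $\ell=1,\ldots,p$,
\begin{equation}\label{eq:nomass}
\lim_{\delta\downarrow0}\,\sup_{i\ge1}\mathbb{P}(|z_{i\ell}|<\delta)=0,
\end{equation}
and there are constants $a_{n\ell}>0$ and $b_{n\ell}\in\mathbb{R}$ such that
\begin{equation}\label{eq:max}
W_{n\ell}:=\frac{\max_{i\le n}|z_{i\ell}|-b_{n\ell}}{a_{n\ell}}=\Op(1).
\end{equation}
\end{assumption}

Set
\[
g_n=\max_{\ell}\max\{a_{n\ell},b_{n\ell}\},\qquad h_n=\frac{g_n}{c_n}.
\]
In both theorems, $k\in\{1,\ldots,p\}$ is fixed and $C_H,C_M,\mu_H,\mu_M,\sigma_H,\sigma_M$ are any constants. The first theorem transfers limits in probability.

\begin{theorem}[\citealp{virta}]\label{thm:consistency}
Suppose that \eqref{eq:model} and Assumption~\ref{assu} hold, and that $h_n\to0$.
\begin{itemize}
\item[i)] If $\hat\gamma_H(|\bz^k|)\to_p C_H$, then $\hat\gamma_H(|\hat{\bz}^k|)\to_p C_H$.
\item[ii)] Suppose that $\hat\gamma_H(|\bz^k|)\to_p C_H$ and $h_n/\hat\gamma_H(|\bz^k|)\to_p0$. If $\hat\gamma_M(|\bz^k|)\to_p C_M$, then $\hat\gamma_M(|\hat{\bz}^k|)\to_p C_M$.
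\end{itemize}
\end{theorem}

The second transfers limiting distributions, at the price of a factor $\sqrt{k_n}$ in the conditions.

\begin{theorem}[\citealp{virta}]\label{thm:normality}
Suppose that \eqref{eq:model} and Assumption~\ref{assu} hold, and that $\sqrt{k_n}\,h_n\to0$.
\begin{itemize}
\item[i)] If $\sqrt{k_n}\,(\hat\gamma_H(|\bz^k|)-C_H)\rightsquigarrow\mathcal{N}(\mu_H,\sigma_H^2)$, then
\[
\sqrt{k_n}\,(\hat\gamma_H(|\hat{\bz}^k|)-C_H)\rightsquigarrow\mathcal{N}(\mu_H,\sigma_H^2).
\]
\item[ii)] Suppose that $\hat\gamma_H(|\bz^k|)\to_p C_H$ and $\sqrt{k_n}\,h_n/\hat\gamma_H(|\bz^k|)\to_p0$. If $\sqrt{k_n}\,(\hat\gamma_M(|\bz^k|)-C_M)\rightsquigarrow\mathcal{N}(\mu_M,\sigma_M^2)$, then
\[
\sqrt{k_n}\,(\hat\gamma_M(|\hat{\bz}^k|)-C_M)\rightsquigarrow\mathcal{N}(\mu_M,\sigma_M^2).
\]
\end{itemize}
\end{theorem}

The delicate case in parts ii) is $C_H=0$, which occurs for light tails. There $Q$ is a ratio of two small quantities, so relative errors have to be controlled. The extra condition in parts ii) says that the error $h_n$ is small compared to $A$. By \eqref{eq:identity}, the convergence of the two estimators keeps $A/S$ bounded, and so the error is automatically small compared to $S$ as well.

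\section{Conclusion}\label{sec:conc}

Written in terms of a mean and a standard deviation, the moment estimator is controlled by the same perturbation bound as the Hill estimator. The latent model enters the proof only through the relative error of the top $k_n+1$ order statistics. The argument therefore applies to other sources of error too, and it can replace the chain of estimates on which \citet{pere25} rely for the moment estimator.

\appendix

\section{Proofs}\label{sec:proofs}

Quantities computed from $\hat{\by}$ instead of $\by$ carry a hat, as in $\hat L_m,\hat A,\hat S,\hat Q$. Their dependence on $n$ is suppressed. When $T>0$, we measure the error by
\[
\varepsilon=\frac{\max_i|\hat y_i-y_i|}{T}.
\]

\subsection{Auxiliary lemmas}

The first lemma is deterministic.

\begin{lemma}\label{lem:det}
Let $\by,\hat{\by}\in\mathbb{R}^n$ satisfy $T>0$ and $\varepsilon\le1/2$. Then $\hat T>0$, and
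\[
|\hat A-A|\le4\varepsilon,\qquad|\hat S-S|\le4\varepsilon .
\]
\end{lemma}

\begin{proof}
Since $y_{(j)}=\min_{|I|=j}\max_{i\in I}y_i$, moving each coordinate by at most $\varepsilon T$ moves each order statistic by at most $\varepsilon T$. For $j\ge n-k_n$ we have $y_{(j)}\ge T$, and hence $|\hat y_{(j)}/y_{(j)}-1|\le\varepsilon$. In particular, $\hat T>0$. As $|\log(1+x)|\le2|x|$ for $|x|\le1/2$,
\[
|\hat L_m-L_m|=\left|\log\frac{\hat y_{(n-m)}}{y_{(n-m)}}-\log\frac{\hat T}{T}\right|\le4\varepsilon,\qquad 0\le m<k_n.
\]
Averaging gives the bound for $A$. The bound for $S$ follows from the triangle inequality, because $S$ is the distance from the vector $(L_m)$ to the set of constant vectors in the norm $\|\mathbf{x}\|=(k_n^{-1}\sum_m x_m^2)^{1/2}$.
\end{proof}

From now on, $\by=|\bz^k|$ and $\hat{\by}=|\hat{\bz}^k|$. The second lemma gives the size of $\varepsilon$ in the latent model.

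\begin{lemma}\label{lem:eps}
Under \eqref{eq:model} and Assumption~\ref{assu}, $\varepsilon=\Op(h_n)$.
\end{lemma}

\begin{proof}
If $T<\delta$, then at least $n-k_n$ of the $y_i$ are below $\delta$. Markov's inequality for their number gives
\begin{equation}\label{eq:markov}
\mathbb{P}(T<\delta)\le\frac{n}{n-k_n}\,\sup_{i}\mathbb{P}(y_i<\delta).
\end{equation}
By \eqref{eq:nomass}, it follows that $T>0$ almost surely and $1/T=\Op(1)$.

Let $R=\max_{i\le n,\,\ell\le p}|z_{i\ell}|$. By \eqref{eq:max}, $R\le g_n(1+\max_\ell|W_{n\ell}|)=\Op(g_n)$. By \eqref{eq:model}, $|\hat y_i-y_i|\le|\hat z_{ik}-z_{ik}|\le D(R+1)$ for all $i$, where $D=\sum_\ell|\hat H_{k\ell}|+|\hat r_k|=\Op(c_n^{-1})$. Since $1\le R/T$,
\[
\varepsilon\le\frac{D(R+1)}{T}\le DR\left(\frac1T+\frac1{T^2}\right)=\Op(h_n).\qedhere
\]
\end{proof}

\subsection{Convergence of the two estimators}

\begin{proof}[Proof of Theorems~\ref{thm:consistency} and~\ref{thm:normality}]
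Put $v_n=1$ for Theorem~\ref{thm:consistency} and $v_n=\sqrt{k_n}$ for Theorem~\ref{thm:normality}. In both cases $v_n\ge1$ and $v_nh_n\to0$. By Lemma~\ref{lem:eps}, $\varepsilon\le1/2$ with probability tending to one, and the two lemmas give
\begin{equation}\label{eq:AS}
\hat A-A=\Op(h_n),\qquad \hat S-S=\Op(h_n).
\end{equation}
Thus $v_n(\hat\gamma_H(\hat{\by})-\hat\gamma_H(\by))\to_p0$, and Slutsky's lemma proves both parts i).

In parts ii), the hypotheses imply that $A=\Op(1)$, that $\hat\gamma_M(\by)=\Op(1)$, and that $u_n=h_n/A$ satisfies $v_nu_n\to_p0$. By \eqref{eq:identity},
\[
Q^2=2A+1-2\hat\gamma_M(\by)=\Op(1).
\]
Hence $h_n/S=Qu_n=\Op(u_n)$, and \eqref{eq:AS} yields
\[
\hat A/A=1+\Op(u_n),\qquad \hat S/S=1+\Op(u_n).
\]
As $u_n\to_p0$, it follows that $\hat S>0$ with probability tending to one, and that $\hat Q^2/Q^2=1+\Op(u_n)$. Using \eqref{eq:identity} again,
\[
\hat\gamma_M(\hat{\by})-\hat\gamma_M(\by)
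=A\left(\frac{\hat A}{A}-1\right)-\frac{Q^2}{2}\left(\frac{\hat Q^2}{Q^2}-1\right)=\Op(u_n).
\]
Since $v_nu_n\to_p0$, Slutsky's lemma proves both parts ii).
\end{proof}

\begin{remark}\label{rem:kn}
The condition $k_n/n\to0$, which the original proof also uses, can be dropped. We needed it only to obtain $1/T=\Op(1)$. Let $1\le k_n<n$ be arbitrary and let $V=y_{(\lceil n/2\rceil)}$. The argument for \eqref{eq:markov} gives $1/V=\Op(1)$. At least $n/2$ of the $y_i$ are $V$ or larger, so
\[
A=\frac1{k_n}\sum_{i=1}^n\max\left\{\log\frac{y_i}{T},\,0\right\}\ge\frac12\log\frac VT .
\]
Thus $1/T\le e^{2A}/V$. This is $\Op(1)$, because $A=\Op(1)$ under the hypotheses of each of the four claims.
\end{remark}

\end{document}
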